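\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bE}{\ensuremath{\mathbf{E}}}

\begin{document}

\title[Vizing's theorem for hypergraphs of bounded rank]{Vizing's theorem for hypergraphs of bounded rank, up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Berge--F\"uredi--Meyniel conjecture strengthens both Vizing's theorem and the Erd\H{o}s--Faber--Lov\'asz conjecture. It says that $D+1$ colors suffice for the edges of a linear hypergraph in which every vertex has at most $D$ neighbors. For hypergraphs of bounded rank we prove that $D+O(1)$ colors suffice, and we prove the exact conjecture unless the maximum degree is within a constant of $D$. Both results follow from a theorem that combines the bounds of Vizing and of Pippenger and Spencer: the union of a simple graph $G$ and a hypergraph $B$ of bounded rank and small codegrees can be edge-colored with $\max_v (d_G(v)+(1+\epsilon)d_B(v))+O(1)$ colors.
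\end{abstract}

\maketitle

\section{Introduction}
Throughout, hypergraphs are finite, and their edges are nonempty and may be repeated. The \emph{rank} of a hypergraph $H$ is the largest size of an edge. We write $d_H(v)$ for the number of edges containing $v$, and $\Delta(H)$ for the maximum of these degrees. The \emph{codegree} of two vertices is the number of edges containing both, and $H$ is \emph{linear} if all codegrees are at most one. The chromatic index $q(H)$ is the least number of matchings that cover the edges of $H$.

In a linear hypergraph, the largest number of neighbors of a vertex is
$$
D(H)=\max_v \sum_{e\ni v}(|e|-1).
$$
Berge \cite{berge}, F\"uredi \cite{furedi} and Meyniel independently proposed that this parameter governs the chromatic index.
\begin{conjecture}[Berge--F\"uredi--Meyniel]
\label{bfm}
Every linear hypergraph $H$ whose edges have size at least two satisfies $q(H)\le D(H)+1$.
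\end{conjecture}

For graphs this is Vizing's theorem \cite{vizing}. Since $D(H)+1$ is at most the number $n$ of vertices, it also implies the Erd\H{o}s--Faber--Lov\'asz (EFL) conjecture $q(H)\le n$. Kahn \cite{kahn2} proved EFL asymptotically, Faber and Harris \cite{fh} proved it for edge sizes between $3$ and $c\sqrt n$, and Kang, Kelly, K\"uhn, Methuku and Osthus \cite{efl} proved it for all large $n$.

Much less is known about Conjecture~\ref{bfm}; see \cite{faber,survey}. F\"uredi \cite{furedi} proved it for intersecting hypergraphs, and Murff and Arsiwalla \cite{ma} recently proved it for uniform hypergraphs of rank at least four. For fixed rank $P$, the theorem of Pippenger and Spencer \cite{ps}, as extended by Kahn \cite{kahn2,kahn}, gives $q(H)\le(1+o(1))\Delta$. Molloy and Reed \cite{mr2} sharpened this to $\Delta+O(\Delta^{1-1/P}\log^4\Delta)$, and there are further refinements in \cite{kkmo,gk}. These bounds leave open the case in which some vertices see almost only edges of size two, while others see many larger edges. To our knowledge, the best previous bounds in that case exceed $D(H)$ by a power of $D(H)$, even for rank three.

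We reduce this error to a constant. In our main theorem, an edge of a simple graph costs exactly one color at each of its vertices, and any other edge costs $1+\epsilon$.
\begin{theorem}
\label{main-thm}
For every integer $P\ge2$ and every $\epsilon>0$ there is an integer $C=C_{P,\epsilon}$ for which the following holds. Let $G$ be a simple graph, let $B$ be a hypergraph of rank at most $P$ on the same vertex set, and let $N$ be an integer. If the codegrees of $B$ are at most $N/C$ and
$$
d_G(v)+(1+\epsilon)\,d_B(v)\le N-C\qquad\text{for every vertex $v$,}
$$
then $q(G\cup B)\le N$.
\end{theorem}

There is no restriction on the number of vertices. The case $G=\emptyset$ is the Pippenger--Spencer theorem, and the case $B=\emptyset$ is Vizing's theorem up to the constant. Coloring $G$ and $B$ separately would only give about $\Delta(G)+(1+\epsilon)\Delta(B)$ colors, which can be close to $2N$.

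\begin{corollary}
\label{main-cor}
For every $P$ there is a constant $C_P$ such that every linear hypergraph $H$ with edge sizes between $2$ and $P$ satisfies
$$
q(H)\le\max\{D(H),\ \Delta(H)+C_P\}\le D(H)+C_P.
$$
\end{corollary}

Thus, for bounded rank, Conjecture~\ref{bfm} is true up to an additive constant. It is true exactly whenever $\Delta(H)\le D(H)-C_P$, for instance when every vertex lies in at least $C_P$ edges of size three or more. We do not settle the whole conjecture: our constants are large and depend on the rank. In Theorem~\ref{main-thm} some such dependence is necessary, as we show in Section~\ref{lb-sec}.

\section{Preliminaries}
\subsection{Notation}
The neighborhood of $v$ in a graph $G$ is $\Gamma_G(v)$. Unions of hypergraphs keep repeated edges, and all colorings, including partial ones, are proper. For a function $p$ and a set $W$ we put $p(W)=\sum_{v\in W}p(v)$. We write $x_+=\max(x,0)$, and $[\mathcal S]$ is $1$ if the statement $\mathcal S$ holds and $0$ otherwise.

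\subsection{Background facts}
Besides Vizing's theorem, we use two standard probabilistic tools; see \cite{mrbook,mcd}. The first is the local lemma. Given bad events determined by independent variables, all can be avoided provided that, for each of them, the bad events sharing a variable with it (itself included) have total probability at most $1/8$. The second is McDiarmid's inequality. If $X$ is a function of independent variables, and the $i$th variable affects $X$ by at most $c_i$, then
$$
\Pr(|X-\bE X|\ge\lambda)\le 2\exp\Bigl(-2\lambda^2\big/\sum c_i^2\Bigr).
$$
Integrating this gives $\bE(X-\bE X)^4=O((\sum c_i^2)^2)$.

We also need two rounding theorems. The first is the Beck--Fiala theorem, in its usual matrix form.
\begin{theorem}[\cite{bf}]
\label{bf-thm}
Let $M$ be a real matrix whose columns have $\ell_1$-norm at most $t$, and let $y$ be a real vector. Then each coordinate of $y$ can be rounded up or down to give an integer vector $z$ with $\|M(z-y)\|_\infty\le t$.
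\end{theorem}

The second is the ``nibble with reserves'' of Delcourt and Postle \cite{dp1}, which builds on \cite{kahn}. We state the case $\beta=1/2$ of \cite[Theorem 2.8]{dp2}.
\begin{theorem}[\cite{dp1,dp2}]
\label{dp-thm}
For every $k\ge2$ there is $\alpha>0$ such that the following holds for large $d$. Let $J_1,J_2$ be edge-disjoint $k$-uniform hypergraphs, each of maximum degree at most $d$, whose union has codegrees at most $\sqrt d$. Let $A=V(J_1)\cap V(J_2)$, and suppose that each edge of $J_2$ has exactly one vertex in $A$. If every vertex of $A$ has degree at least $d-\sqrt d$ in $J_1$ and at least $d^{1-\alpha}$ in $J_2$, then some matching of $J_1\cup J_2$ covers $A$.
\end{theorem}

\section{Main result}
We spend the colors in a bounded number of blocks. In each block, we first color a proportional part of $G$ by Vizing's theorem. An edge $e$ of $B$ then takes a color $\alpha$ by evicting each $\alpha$-colored edge $xw$ with $x\in e$. The vertex $w$ may have almost no colors to spare, so it immediately receives a new $\alpha$-colored edge $wu$, where $u$ was missing $\alpha$. The vertex $x$ is compensated on other occasions, when it plays the role of $u$. The main task is to make the supply of such vertices $u$ match the demand, at a cost of only $O(1)$ spare colors. We achieve this by random Kempe changes. Theorem~\ref{dp-thm} then selects all the evictions and repairs at once.

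Evicting edges from a Vizing coloring is the starting point of Molloy and Reed's bound on the total chromatic number \cite{mr1}. Keeping a reservoir of graph edges and finishing with Vizing's theorem is an idea from \cite{efl}. Repeated halving under the local lemma appears in Alon \cite{alon}.

For the whole section, fix $P\ge2$ and $\epsilon\in(0,1/20]$, and put
$$
r=5P+1,\qquad \eta=\epsilon^2/20,\qquad \rho=\min\{\epsilon\eta/4,\ 1/(32r)\}.
$$
Let $K$ be sufficiently large, and let $m$ be any power of two that is sufficiently large in terms of $K$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $P$ and $\epsilon$. A term $o(1)$ tends to zero as $K\to\infty$, uniformly in all other data.

\subsection{Choosing disjoint moves}
A \emph{weighted system} is a finite family of sets, called \emph{moves}, each having at most $r$ elements and a nonnegative weight. The \emph{load} of an element, or of a pair of elements, is the total weight of the moves containing it.

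\begin{proposition}
\label{round1}
There is $\theta=\theta(r,\rho)>0$ with the following property. Consider a weighted system in which elements have load at most $1$ and pairs have load at most $\theta$. Let $\mathcal A$ be a family of sets of elements of load exactly $1$, with no element in more than $r$ of these sets. Then some collection of disjoint moves covers all but at most $\rho|A|+1/\theta$ elements of each $A\in\mathcal A$.
\end{proposition}
\begin{proof}
Take a large integer $\Lambda$, and put $\theta=1/(2\Lambda)$ and $s=(r+1)^2$. For each $A\in\mathcal A$ create a set $A^*$ of $\lceil\rho|A|\rceil+\Lambda$ new elements. For each $a\in\bigcup\mathcal A$, spread weight $\rho$ uniformly over the sets that consist of $a$ and one element of $A^*$ for each $A\ni a$. In this second system, elements have load at most $1$ and pairs have load at most $1/\Lambda$.

Multiply all weights by $\Lambda$. By Theorem~\ref{bf-thm}, we can round the weights of each system to integers while changing the load of every element and pair by at most $s$. Regard these integers as multiplicities, and enlarge each edge to size $r+1$ using new vertices of degree one. We obtain hypergraphs $J_1,J_2$ with degrees at most $d=\Lambda+s$ and codegrees at most $s+1$. Each $a\in\bigcup\mathcal A$ has degree at least $d-2s$ in $J_1$ and at least $\rho\Lambda-s$ in $J_2$. So Theorem~\ref{dp-thm} gives a matching covering $\bigcup\mathcal A$. At most $|A^*|\le\rho|A|+1/\theta$ elements of any $A$ are covered by its edges from $J_2$.
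\end{proof}

\begin{proposition}
\label{round2}
Suppose that each move of a weighted system contains exactly one element of a set $A$. If the elements of $A$ have load $1$, and all other elements have load at most $1/(16r)$, then some collection of disjoint moves covers $A$.
\end{proposition}
\begin{proof}
Each $a\in A$ independently picks a move containing it, using the weights as probabilities. For any two intersecting moves that contain different elements of $A$, the event that both are picked is bad. The bad events involving a given $a$ have total probability at most $1/16$, so the local lemma applies.
\end{proof}

\subsection{One block of colors}
In the next statement, $N$ is the number of colors still unused and $m$ is the size of the block. A vertex $v$ has room for $b(v)$ edges of $B$ in the block. The set $Q$ records the rare vertices at which the randomization failed in earlier blocks.

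\begin{proposition}
\label{block}
Let $\delta=m/N\in[\epsilon^2/20,\epsilon/10]$. Let $G$ be a simple graph on $V$, and let $B$ be a hypergraph on $V$ with rank at most $P$ and codegrees at most $m/K$. Let $p:V\to[K/m,1]$, $U:V\to\mathbf R$ and $Q\subseteq V$, and write $b(v)=p(v)m$. Suppose that $p\le m^{-3/4}$ on $Q$, and that every $v$ satisfies
\begin{gather*}
d_B(v)\le b(v),\qquad d_G(v)\le U(v),\qquad p(\Gamma_G(v)\cap Q)\le K^{3/4},\\
(1-2p(v))N\le U(v)\le(1-(1+2\epsilon)p(v))N.
\end{gather*}
Then the following hold, where $G'$ and $B'$ denote the uncolored parts of $G$ and $B$.
\begin{enumerate}
\item[(a)] There are a partial $m$-coloring of $G\cup B$ and a set $Q'\supseteq Q$, with $p\le m^{-3/4}$ on $Q'$, such that every $v$ satisfies $p(\Gamma_G(v)\cap(Q'\setminus Q))\le K^{2/3}$ and
$$
d_{B'}(v)\le2\rho b(v),\qquad d_{G'}(v)\le(1-\delta)U(v)+\bigl(\eta+3[v\in Q'\setminus Q]\bigr)b(v).
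$$
\item[(b)] If $d_B(v)\le2\rho b(v)$ for all $v$, then there is a partial $m$-coloring of $G\cup B$ with $B'=\emptyset$ and $d_{G'}(v)\le(1-\delta)U(v)+3b(v)/\epsilon$ for all $v$.
\end{enumerate}
\end{proposition}

We work under these hypotheses until the end of Section~\ref{moves-sec}. Since $U\ge0$, we have $p\le1-\epsilon$. Call $v$ \emph{heavy} if $p(v)\ge\epsilon/2$, and \emph{light} otherwise.

We begin by enlarging $G$. Give each light vertex of degree below $N/2$ just enough new edges to reach degree $\lceil N/2\rceil$. Give each heavy vertex $\lceil mK^{-1/5}\rceil$ new edges. Every new edge leads to a vertex of its own new clique of order $\lceil N/2\rceil+1$. On new vertices set $p=K/m$ and $U=(1-2p)N$. The hypotheses persist, except that now $d_G(v)\le U(v)+o(b(v))$. The maximum degree is still at most $N$. It suffices to prove the conclusions for this larger graph.

Let $G_1$ consist of the edges of $G$ with two heavy ends, and $G_0$ of the others. Write $d_1,d_0$ for their degree functions. For $J\subseteq G_0$ put $s_J(w)=p(\Gamma_J(w)\setminus Q)$. The enlargement ensures that $s_{G_0}(w)\ge K^{4/5}-K^{3/4}$ for all $w$.

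Give each edge $xw\in G_0$ the value $\delta(1+p(x)[x\in Q]+p(w)[w\in Q])$. Round these values to the indicator of a subgraph $F$ by Theorem~\ref{bf-thm}, controlling every $d_F(w)$ and $s_F(w)$ to within $4$. Let $R=G_0\setminus F$ be the \emph{reservoir}. Then
\begin{gather}
d_F(v)=\delta d_0(v)\bigl(1+p(v)[v\in Q]\bigr)+o(b(v)),\label{dF}\\
s_R(w)\ge\sqrt K,\qquad \frac{s_F(w)}{s_R(w)}=(1+o(1))\frac{\delta}{1-\delta}\le2\delta.\label{sR}
\end{gather}

For $v\notin Q$ put $t(v)=\lceil(1+\epsilon)b(v)+\delta d_1(v)\rceil$. As $\delta U(v)\le m-(1+2\epsilon)b(v)$, equation \eqref{dF} gives $d_F(v)+t(v)\le m$. In particular $b(v)\le t(v)\le2b(v)/\epsilon$. For $v\in Q$, it gives $d_F(v)\le m-2\epsilon b(v)+o(b(v))<m$. Hence $F$ has an $m$-coloring by Vizing's theorem. At each $v\notin Q$ place $t(v)$ \emph{tokens}, and give them distinct colors that are missing at $v$.

An \emph{arc} is an ordered pair $(x,w)$ with $xw\in F$ and $x\notin Q$. It has the color of $xw$ and is \emph{owned} by $x$. A token is owned by its vertex. Arcs and tokens are called \emph{objects}, and $\mathcal O(v)$ is the set of objects owned by $v$. Define symmetric weights on pairs of objects by
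\begin{align*}
\omega(f,z)&=\frac{p(x)p(u)}{s_R(w)t(u)}&&\text{if $f=(x,w)$ and $z$ is a token of $u\in\Gamma_R(w)$,}\\
\omega(z,z')&=\frac{\delta}{t(u)t(v)}&&\text{if $z,z'$ are tokens of $u,v$ and $uv\in G_1$.}
\end{align*}
All other pairs have weight zero. For these and later weights, write $\omega(a)=\sum_{a'}\omega(a,a')$. The \emph{capacity} $\kappa(a)$ is $p(x)$ for an arc owned by $x$, and $1-p(u)-\epsilon^2/4$ for a token of $u$. Tokens have capacity at least $\epsilon/2$, and $\kappa(\mathcal O(v))=O(b(v))$.

\begin{observation}
\label{obs}
Every object satisfies $\omega(a)\le\kappa(a)$, with equality for arcs. Each token $z$ of a vertex $u$ satisfies
$$
t(u)\,\omega(z)=p(u)d_F(u)+\delta d_1(u)+o(b(u)).
$$
\end{observation}
\begin{proof}
The claim for arcs follows from the definition of $s_R$. For a token,
$$
t(u)\,\omega(z)=p(u)\sum_{w\in\Gamma_R(u)}\frac{s_F(w)}{s_R(w)}+\delta d_1(u),
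$$
so the stated formula follows from \eqref{dF} and \eqref{sR}. Since $d_F(u)+t(u)\le m$, we obtain
$$
t(u)\bigl(p(u)+\omega(z)\bigr)\le b(u)+\delta d_1(u)+o(b(u))\le t(u)-(\epsilon-o(1))b(u).
$$
Now divide by $t(u)\le2b(u)/\epsilon$.
\end{proof}

\subsection{Random Kempe changes}
If the objects had independent random colors, then keeping only pairs of equal color, and multiplying their weights by $m$, would preserve each $\omega(a)$ in expectation. We show that a proper coloring can imitate this.

\begin{proposition}
\label{mix}
There are a subgraph $F'\subseteq F$ with $d_{F'}(v)=d_F(v)-o(b(v))$ for all $v$, an $m$-coloring of $F'$, an assignment of distinct missing colors to the tokens at each vertex, a set $Q'$ meeting the requirements on $p$ in Proposition~\ref{block}(a), and symmetric weights $\omega^*$, such that:
\begin{enumerate}
\item $0\le\omega^*(a,a')\le m\,\omega(a,a')$, and $\omega^*(a,a')=0$ unless $a$ and $a'$ have the same color (arcs outside $F'$ have no color);
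\item $\omega^*(a)\le\kappa(a)$ for every object $a$;
\item $\sum_{a\in\mathcal O(v)}(\omega(a)-\omega^*(a))_+=o(b(v))$ for every $v\notin Q'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We run rounds $g=m,m/2,\dots,2$. In round $g$, the colors $0,\dots,m-1$ are divided into consecutive \emph{groups} of size $g$. Each color $\alpha$ in the lower half of a group is \emph{paired} with $\alpha+g/2$. An object belongs to the group of its color. Put $L=m^{1/4}$, and call $v$ \emph{small} if $b(v)\le L$.

Starting with $\omega_m=\omega$, we construct weights $\omega_g$ so that the following hold at the start of round $g$, and also at the end with $g=1$.
\begin{enumerate}
\item[(I1)] $0\le\omega_g(a,a')\le(m/g)\omega(a,a')$, and $\omega_g(a,a')=0$ unless $a,a'$ are in the same group.
\item[(I2)] $\omega_g(a)\le\kappa(a)$ for every $a$.
\item[(I3)] For each vertex $y$, the small vertices of $\Gamma_G(y)$ own at most $T_g$ tokens in each group.
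\end{enumerate}
Here $T_m=2NL$ and $T_{g/2}=(1+1/\log m)T_g/2$, so that $T_g=\Theta(Lg)$. We will take $\omega^*=\omega_1$. Initially every arc is \emph{live}. To \emph{kill} an arc is to set all its weights to zero permanently.

For an arc $f=(x,w)$ define its \emph{mass} $\pi(f)=p(x)/s_R(w)$. Then $(mN)^{-1}\le\pi(f)\le p(x)/\sqrt K$. By (I1), any tokens $z,z'$ satisfy
\begin{equation}
\label{pairs}
\omega_g(f,z)\le\pi(f)/g,\qquad\omega_g(z,z')=O(1/(mg)).
\end{equation}
The arcs of the form $(\cdot,w)$ make up the \emph{in-port} of $w$, which has mass at most $1$ by \eqref{sR}. Divide the arcs owned by $x$ into $\lceil b(x)/\sqrt K\rceil$ \emph{out-ports} of size at most $\lceil\sqrt K/p(x)\rceil$. Each has mass at most $2$ and capacity at most $2\sqrt K$. Every arc lies in two ports, and every vertex $v$ has $O(b(v)/\sqrt K)$ ports.

Round $g$ is \emph{early} if $g>K^{1/4}$, and \emph{late} otherwise. Put
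$$
h=\max(g,K^{1/4}),\qquad \sigma=\begin{cases}h^{1/10}&\text{in early rounds,}\\ 1/h&\text{in late rounds.}\end{cases}
$$
Each round consists of a cutting step and a flipping step, and each step is governed by independent variables. For each step we define a \emph{loss} $\ell_v\ge0$, which bounds the sum over $a\in\mathcal O(v)$ of the positive part of the decrease in the total weight at $a$. We also find numbers $c_{v,i}$ bounding the effect of the $i$th variable on $\ell_v$, such that for all $v,y,i$,
\begin{equation}
\label{loss}
\begin{gathered}
\bE\ell_v=O(\mu b(v)),\qquad c_{v,i}=O(c),\qquad \sum_j c_{v,j}=O(b(v)),\\
\sum_{u\in\Gamma_G(y)\text{ small}}c_{u,i}=O(m^{1/10}L).
\end{gathered}
\end{equation}
Here $(\mu,c)=(h^{-1/10},\sqrt K)$ for cutting, and $(\mu,c)=(h^{-9/20},h^{1/10})$ for flipping. The outcome of each step is fixed before the next begins, in a way described below.

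\smallskip\noindent\emph{Cutting.}
The edges in two paired colors form paths and cycles. List the live arcs of each such component in order along it. Since every arc has mass at most $\sigma$, we can divide the list into consecutive \emph{chunks} of mass between $\sigma$ and $2\sigma$, and a remainder of mass below $\sigma$. Give each arc $f$ in a chunk the value $\pi(f)h^{1/10}/\sigma\le1$. Round these values by Theorem~\ref{bf-thm}, controlling the sum over each chunk and each port to within $3$. Call the arcs rounded to $1$ \emph{candidates}. Each chunk has $\Theta(h^{1/10})$ candidates. Each port has at most $5$ in an early round, and $O(K^{11/40})$ in a late round.

For a candidate $f$, let $Z(f)$ consist of the arcs on the same edge as $f$ and, in an early round, all arcs in the two ports containing $f$. Each arc lies in at most $11$ of these sets. Independently for each chunk, choose a uniformly random candidate $f$, delete its edge, and kill $Z(f)$.

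In early rounds, a port containing a chosen candidate is killed entirely. So each port contains at most $5$ chosen candidates over all the early rounds together. There are $O(\log K)$ late rounds. Hence the total number of edges ever deleted at $v$ is $O(K^{11/40}\log K\cdot b(v)/\sqrt K)=o(b(v))$, as required.

Put $\lambda_v(f)=[f\in\mathcal O(v)]\,\omega_g(f)+\sum_z\omega_g(f,z)$, where $z$ runs over the tokens of $v$. Let $\ell_v$ be the sum of $\lambda_v(Z(f))$ over the chosen candidates, and let $c_{v,i}$ be the largest value of $\lambda_v(Z(f))$ over the candidates in chunk $i$. By (I2), $\sum_f\lambda_v(f)=O(b(v))$, which gives the first and third bounds in \eqref{loss}.

A set $Z(f)$ has $O(m)$ arcs and mass at most $4$. Its arcs owned by $v$ have capacity $O(\sqrt K)$, and $v$ has at most $g$ tokens in each group. So \eqref{pairs} gives $\lambda_v(Z(f))=O(\sqrt K)$, which is the second bound. Finally, an arc with a small owner has capacity at most $L/m$. By \eqref{pairs} and (I3), the sum of $\lambda_u(Z(f))$ over small $u\in\Gamma_G(y)$ is therefore $O(L)$. As a chunk has $O(m^{1/10})$ candidates, the fourth bound follows.

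\smallskip\noindent\emph{Flipping.}
We keep the name $\omega_g$ for the weights after cutting. For each two paired colors, call the components of the remaining two-colored subgraph \emph{segments}, counting isolated vertices as components. A token with one of these colors belongs to the segment through its vertex. Each segment has at most two tokens. Its live arcs come from at most two chunks and a remainder, so their mass is at most $5\sigma$. By \eqref{pairs}, every object $a$ and segment $S$ satisfy
\begin{equation}
\label{segment}
\omega_g(a,S):=\sum_{a'\in S}\omega_g(a,a')=O(\sigma/g)\,\kappa(a).
\end{equation}

Independently for each segment, with probability $1/2$ exchange its two colors on all its edges and tokens. The coloring stays proper, and the tokens at each vertex still have distinct missing colors. For a token or live arc $a$, let $\tau_a=\pm1$ record the half of its group in which $a$ now lies. Define
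\begin{gather*}
X_a=\frac1{\kappa(a)}\Bigl|\sum_{a'}\omega_g(a,a')\tau_{a'}\Bigr|,\\
\omega_{g/2}(a,a')=(1+\tau_a\tau_{a'})\,(1-X_a-X_{a'})_+\,\omega_g(a,a').
\end{gather*}
These weights satisfy (I1). The sum $\sum_{a'}(1+\tau_a\tau_{a'})\omega_g(a,a')$ differs from $\omega_g(a)$ by $\kappa(a)X_a$. Thus $\omega_{g/2}(a)\le(1+X_a)(1-X_a)_+\kappa(a)\le\kappa(a)$, which is (I2). For the same reason,
$$
\omega_g(a)-\omega_{g/2}(a)\le3\kappa(a)X_a+2\sum_{a'}\omega_g(a,a')X_{a'}.
$$
Let $\ell_v$ be the sum of the right side over the tokens and live arcs $a$ of $v$.

Different segments make independent, mean-zero contributions to the sum defining $X_a$. By \eqref{segment} and (I2), $\bE X_a^2=O(\sigma/g)=O(h^{-9/10})$. Flipping one segment $S$ changes $X_a$ by at most $2\omega_g(a,S)/\kappa(a)$. This quantity is $O(\sigma/g)$, vanishes unless $a$ is in the group of $S$, and has sum at most $2$ over all $S$.

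Now $\ell_v$ is a nonnegative combination of the $X_a$. The coefficients from any one group add up to at most five times the capacity that $v$ owns in that group. This capacity is at most $2g$, and its sum over all groups is $O(b(v))$. For a fixed group, its sum over the small vertices of $\Gamma_G(y)$ is at most $NgL/m+T_g=O(Lg)$. All four bounds in \eqref{loss} follow.

Each token falls in either half of its group with probability $1/2$, and each segment moves at most two tokens. By McDiarmid's inequality, any one instance of (I3) for $g/2$ fails with probability at most $\exp(-m^{\Omega(1)})$.

\smallskip\noindent\emph{Fixing the outcome of a step.}
Put $\xi=h^{-1/100}$ and $Y_v=(\ell_v-\xi b(v))_+$. By \eqref{loss}, $\bE\ell_v\le\xi b(v)/2$. Hence $Y_v\le\ell_v$ and $Y_v\le(\ell_v-\bE\ell_v)^4/(\xi b(v)/2)^3$. Since $\sum_ic_{v,i}^2=O(c\,b(v))$, these give
$$
\bE Y_v=O(\mu b(v))\qquad\text{and}\qquad \bE Y_v=O\Bigl(\frac{c^2}{\xi^3b(v)}\Bigr).
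$$
The geometric mean of the two estimates does not involve $b(v)$. For both types of step it yields
$$
\bE Y_v=O(c\sqrt\mu\,\xi^{-3/2})=O(\sqrt K\,h^{-1/30}).
$$

If $v$ is not small, then McDiarmid's inequality gives
$$
\Pr(Y_v>0)\le2\exp(-\Omega(\xi^2b(v)/c))\le\exp(-m^{\Omega(1)}).
$$
Next consider the sum of $Y_v$ over the small vertices of $\Gamma_G(y)$. By \eqref{loss}, the squares of the effects of the variables on this sum add up to $O(m^{1/10}L\cdot NL)=O(m^{8/5})$. So the sum exceeds its mean by $m^{9/10}$ with probability at most $\exp(-m^{\Omega(1)})$.

Chunks and segments contain $m^{O(1)}$ live arcs, and each object has nonzero weight with $m^{O(1)}$ others. Consequently each of the bad events above, including the failures of (I3), shares variables with $m^{O(1)}$ others. By the local lemma we can fix an outcome in which (I3) holds, $Y_v=0$ unless $v$ is small, and
\begin{equation}
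\label{excess}
\sum_{v\in\Gamma_G(y)}Y_v=O\bigl(m\sqrt K\,h^{-1/30}+m^{9/10}\bigr)\qquad\text{for all $y$.}
\end{equation}

\smallskip\noindent\emph{Summing the losses.}
Over all steps, both $\sum\xi$ and $\sum h^{-1/30}$ are $o(1)$. Let $\overline Y_v$ be the sum of $Y_v$ over all steps, and put
$$
Q'=Q\cup\{v:\overline Y_v>K^{-1/10}b(v)\}.
$$
A vertex outside $Q'$ has total loss $o(b(v))$, which proves (3). The vertices of $Q'\setminus Q$ are small, so they have $p\le m^{-3/4}$. By \eqref{excess},
$$
p(\Gamma_G(y)\cap(Q'\setminus Q))\le\frac{K^{1/10}}m\sum_{v\in\Gamma_G(y)}\overline Y_v=O(K^{3/5})\le K^{2/3}.
$$
Properties (1) and (2) are (I1) and (I2) for $g=1$.
\end{proof}

\subsection{Inserting the hyperedges}
\label{moves-sec}
We now turn these weights into a system of moves.

\begin{proof}[Proof of Proposition~\ref{block}]
Apply Proposition~\ref{mix}. A \emph{cell} is either an edge of $F'$, or a pair $(v,\alpha)$ where $\alpha$ is missing at $v$. Each vertex lies in exactly one cell of each color, and we identify each token with its cell.

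Choose a positive $\gamma=o(1)$ such that the sum in Proposition~\ref{mix}(3) is at most $\gamma^2b(v)$. A color is \emph{bad} for $x\notin Q'$ if it appears on an edge $xw\in F'$ whose arc $f=(x,w)$ has $\omega^*(f)<(1-\gamma)p(x)$. At most $\gamma m$ colors are bad for $x$. A color is \emph{admissible} for $e\in B$ if it is bad for no vertex of $e\setminus Q'$ and appears on no edge of $F'$ inside $e$. So $(1-o(1))m$ colors are admissible for each $e$.

\smallskip\noindent\emph{The moves.}
Suppose that $f=(x,w)$ is an arc, $z$ is a token of $u$, and $\omega^*(f,z)>0$. The \emph{repair} $(f,z)$ has three elements: the cells $xw$ and $z$, and the edge $wu\in R$. To perform it, we transfer the color of $xw$ to $wu$. We say that this \emph{spends} $z$. There are three kinds of moves.

First, each $e\in B$ has \emph{insertions}, whose weights are their probabilities in the following experiment. Choose an admissible color $\alpha$ uniformly. The move gives $e$ the color $\alpha$, and it contains $e$ and the $\alpha$-colored cell of each $x\in e$. For each such cell that is an edge $xw$, proceed independently as follows.
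\begin{itemize}
\item If $x\notin Q'$, put $f=(x,w)$, choose a token $z$ with probability $\omega^*(f,z)/\omega^*(f)$, and include the repair $(f,z)$.
\item If $x\in Q'$, the move simply uncolors $xw$. We call this a \emph{waiver at $w$}.
\end{itemize}
Given $\alpha$, condition on the chosen tokens being distinct and having owners outside $e$. By \eqref{pairs}, each choice takes any given value with probability at most $2/\sqrt K$. So the conditioning multiplies probabilities by at most $1+o(1)$.

Since $d_B(x)\le p(x)m$, there is a number $\zeta\ge1$, with $\zeta=1+o(1)$, for which two bounds hold. The insertions that give a fixed color to a hyperedge at $x$ have total weight at most $\zeta p(x)$. Those that include a fixed repair $(f,z)$ have total weight at most $\zeta\omega^*(f,z)$.

Second, each repair $(f,z)$ is a move by itself. Its weight is chosen so that the total weight of all moves including this repair is exactly $\zeta\omega^*(f,z)$.

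Third, for tokens $z,z'$ of vertices $u,v$ with $\omega^*(z,z')>0$, there is a move $\{z,z',uv\}$ of weight $\zeta\omega^*(z,z')$. It spends both tokens by giving their color to the edge $uv\in G_1$.

Any collection of disjoint moves can be performed simultaneously. The result is a proper partial coloring, because each move alters only its own cells and covers each vertex of these cells at most once.

To control the effect at each vertex, we add \emph{tickets} to the moves. This is done by independent random choices, and the weight of a move is divided among the outcomes in proportion to their probabilities. Each vertex $v$ has three sets of tickets.
\begin{itemize}
\item There are $\lceil\zeta p(v)d_F(v)+\sqrt K\rceil$ \emph{repair tickets}. A move that repairs an arc owned by $v$ takes one uniformly.
\item There are $\lceil3K^{3/4}\rceil$ \emph{waiver tickets}. A move with a waiver at $v$ takes one uniformly.
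\item Let $W(v)=\zeta\sum_z\omega^*(z)$, summed over the tokens of $v$. There are $\lfloor W(v)\rfloor$ \emph{credits} if $W(v)\ge\sqrt K$, and none otherwise. A move that spends a token of $v$ takes at most one credit, each with probability $1/W(v)$.
\end{itemize}
A move takes at most one ticket from each set, and has at most $5P+1=r$ elements.

\smallskip\noindent\emph{Loads of elements.}
Edges of $B$ and credits have load exactly $1$. Repairs of arcs owned by $v$ have total weight at most $\zeta p(v)d_F(v)$. Waivers at $v$ have total weight at most $\zeta p(\Gamma_G(v)\cap Q')\le3K^{3/4}$. So all tickets have load at most $1$.

An edge $xw\in F'$ has a light end, and $p=o(1)$ on $Q'$. Its load is therefore at most $p(x)+p(w)+o(1)\le1-\epsilon/2+o(1)$. A cell $(u,\alpha)$ has load at most $\zeta p(u)$, plus $\zeta\kappa(z)$ if it is a token $z$, and this is at most $\zeta(1-\epsilon^2/4)$. For $wu\in R$, each arc $(x,w)$ shares its color with at most one token of $u$, and likewise with $w,u$ exchanged. By \eqref{sR} and \eqref{pairs}, the load of $wu$ is at most $4\zeta\delta$. An edge $uv\in G_1$ has load at most $\zeta\delta m/t(v)\le2\zeta\delta/\epsilon$. All these bounds are less than $1$.

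\smallskip\noindent\emph{Loads of pairs.}
Given the rest of a move, any particular ticket is taken with probability at most $1/\sqrt K$. So pairs containing a ticket have load $o(1)$, and we may now ignore tickets. Two elements lie together in at most two moves of the second or third kind, each of weight $O(1/\sqrt K)$.

For insertions we may work before the conditioning, where the same bounds on the loads of elements hold. Call $e$ and the cells of its vertices \emph{primary}, and call the chosen tokens and reservoir edges \emph{secondary}. A hyperedge and a cell are both primary with weight $O(1/m)$. Two cells are both primary with weight $O(1/K)$, by the codegree hypothesis. A token and a reservoir edge from the same repair determine that repair, which has total weight $O(1/\sqrt K)$. In every other case, one element is secondary and is chosen independently of the other, given $e$ and $\alpha$. It is chosen with probability $O(1/\sqrt K)$, so this case also contributes $O(1/\sqrt K)$. Thus every pair has load $o(1)$.

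\smallskip\noindent\emph{Part (a).}
Apply Proposition~\ref{round1}, where $\mathcal A$ contains, for each $v$, the set of edges of $B$ at $v$ and the set of credits of $v$. Perform the resulting moves. As $b(v)\ge K$, we have $1/\theta=o(b(v))$, and so $d_{B'}(v)\le2\rho b(v)$.

Let $n(v)$ be the number of colored edges of $G$ at $v$. Compared with $d_{F'}(v)$, it falls by one for each repair of an arc owned by $v$ and for each waiver at $v$. If $v\in Q'$, it falls by at most $d_B(v)$ more. It rises by one for each spent token of $v$. The tickets allow at most $p(v)d_F(v)+o(b(v))$ such repairs and $o(b(v))$ such waivers.

Suppose first that $v\notin Q'$. By Observation~\ref{obs} and Proposition~\ref{mix}(3),
$$
W(v)\ge p(v)d_F(v)+\delta d_1(v)-o(b(v)).
$$
The credits force at least $(1-\rho)W(v)-o(b(v))$ tokens of $v$ to be spent. Since $p(v)d_F(v)+\delta d_1(v)\le t(v)\le2b(v)/\epsilon$, we get
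$$
n(v)\ge d_F(v)+\delta d_1(v)-(2\rho/\epsilon+o(1))b(v)\ge\delta d_G(v)-(\eta/2+o(1))b(v).
$$
If $v\in Q'\setminus Q$, then $d_1(v)=0$ and $n(v)\ge\delta d_G(v)-(2+o(1))b(v)$. In both cases the required bound on $d_{G'}(v)=d_G(v)-n(v)$ follows.

Finally, a vertex $v\in Q$ owns no arcs, so \eqref{dF} gives $n(v)\ge\delta(1+p(v))d_G(v)-b(v)-o(b(v))$. Therefore
$$
d_{G'}(v)\le(1-\delta)U(v)+(1-U(v)/N)\,b(v)+o(b(v)).
$$
This suffices, because $1-U(v)/N\le2p(v)=o(1)$.

\smallskip\noindent\emph{Part (b).}
Use only insertions, and omit the credits. Under the stronger bound on $d_B$, all our load estimates for elements outside $B$ improve by a factor $2\rho\le1/(16r)$. So Proposition~\ref{round2} gives disjoint insertions that color all of $B$. Then
$$
n(v)\ge\delta d_0(v)-d_B(v)-o(b(v))\ge\delta d_G(v)-(2/\epsilon+1)b(v),
$$
and the bound on $d_{G'}(v)$ follows.
\end{proof}

\subsection{Combining the blocks}
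It remains to apply Proposition~\ref{block} a bounded number of times.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
After decreasing $\epsilon$, we may assume that $\epsilon\le1/20$ and that $d_G(v)+(1+8\epsilon)d_B(v)\le N-C$ for all $v$. Choose $K$ large, and then $C$ much larger. Let $m$ be the power of two in $(\epsilon^2N/20,\epsilon^2N/10]$. Since $N\ge C$, this $m$ is large in terms of $K$. The codegrees of $B$ are at most $N/C\le m/K$. Put
$$
T=\lfloor(1-\epsilon)N/m\rfloor-1,\qquad N_i=N-im.
$$
Then $T\le1/\eta$, $Tm\ge(1-2\epsilon)N$ and $N_{T+1}\ge\epsilon N$. So $m/N_i\in[\epsilon^2/20,\epsilon/10]$ for $0\le i\le T$.

Partition $B$ into $B_1,\dots,B_T$ with $d_{B_i}(v)\le d_B(v)/T+PT$. To do this, use Theorem~\ref{bf-thm} to split off a $1/j$ fraction of what remains at every vertex, for $j=T,\dots,1$. Put
$$
b(v)=(1+\epsilon)d_B(v)/T+2K,\qquad p(v)=b(v)/m.
$$
Then $d_{B_i}(v)+2\rho b(v)\le b(v)$. Also $(1+4\epsilon)(1+\epsilon)/(1-2\epsilon)\le1+8\epsilon$, and hence $(1+4\epsilon)p(v)N\le(1+8\epsilon)d_B(v)+O(K)$. For large $C$ this gives $d_G(v)\le(1-(1+4\epsilon)p(v))N$, and in particular $p(v)<1$.

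We claim that, for $0\le i\le T$, there are a partial coloring of $G\cup B_1\cup\dots\cup B_i$ with $im$ colors, and a set $Q_i$ on which $p\le m^{-3/4}$, with the following properties at each $v$. At most $2\rho b(v)$ edges of $B_1\cup\dots\cup B_i$ are uncolored. In the uncolored part of $G$, the neighbors of $v$ in $Q_i$ have total $p$-value at most $iK^{2/3}$, and the degree of $v$ is at most
$$
U_i(v)=(1-(1+4\epsilon)p(v))N_i+(i\eta+3[v\in Q_i])\,b(v).
$$
The claim holds for $i=0$ with $Q_0=\emptyset$. For $i\le T$ we have $iK^{2/3}\le K^{3/4}$, and the last term of $U_i(v)$ is at most $4p(v)m\le2\epsilon p(v)N_i$. So $N_i$, $U_i$ and $Q_i$ meet the hypotheses of Proposition~\ref{block}. For $i<T$, apply part (a), with $m$ new colors, to the uncolored edges of $G\cup B_1\cup\dots\cup B_{i+1}$. This proves the claim for $i+1$.

After step $T$, apply part (b) with $m$ further colors. Now all of $B$ is colored. Since $(4+3/\epsilon)m\le N_{T+1}$, the uncolored part of $G$ has degree at most
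$$
(1-(1+4\epsilon)p(v))N_{T+1}+(4+3/\epsilon)p(v)m<N_{T+1}
$$
at each $v$. Vizing's theorem colors it with the last $N_{T+1}$ colors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
Let $G$ consist of the edges of size two, and $B$ of the others. At every vertex, $d_G+d_B\le\Delta(H)$ and $d_G+2d_B\le D(H)$. Average these inequalities and apply Theorem~\ref{main-thm} with $\epsilon=1/2$. With $C=C_{P,1/2}$, we obtain
$$
q(H)\le\lceil(\Delta(H)+D(H))/2\rceil+C\le\max\{D(H),\Delta(H)+2C\}.
$$
The codegree condition holds because $H$ is linear and $N\ge C$.
\end{proof}

\section{Dependence of $C$ on $P$}
\label{lb-sec}
The following construction shows that, for $\epsilon\le1$, the additive term in Theorem~\ref{main-thm} must grow at least linearly with $P$. This remains true if $G\cup B$ is linear and $N$ is arbitrarily large.

\begin{proposition}
\label{lb-prop}
Let $P\ge4$ and $k=\lfloor P/4\rfloor$. For infinitely many $n$ there is a linear hypergraph $G\cup B$, with $G$ a graph and $B$ a $P$-uniform hypergraph, such that $d_G(v)+2d_B(v)=n$ for all $v$ and $q(G\cup B)\ge n+k/2$.
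\end{proposition}
\begin{proof}
Let $n$ be a multiple of $P^k$. Divide a set $X$ of size $n$ into copies of the grid $\{1,\dots,P\}^k$, and let $B$ consist of their $kn/P$ axis-parallel lines. Let $G$ be the complete bipartite graph between $X$ and a new set $Y$ of size $n-2k$. The union is linear and satisfies the degree condition.

A color that appears on $j\ge1$ edges of $B$ appears on at most $n-jP$ edges of $G$. It is therefore missing at no fewer than $jP-2k\ge jP/2$ vertices of $Y$. In a coloring with $N$ colors, each vertex of $Y$ misses exactly $N-n$ of them. Summing over the colors gives $(N-n)|Y|\ge kn/2$, so $N\ge n+k/2$.
\end{proof}

These examples have $D=n+k(P-3)$, so they are consistent with Conjecture~\ref{bfm}. We do not know whether $q(H)\le D(H)+C$ holds for all linear hypergraphs with edges of size at least two and an absolute constant $C$.

\end{document}
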